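\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newenvironment{proofclaim}{\noindent\emph{Proof of claim.}}{\hfill$\triangle$\medskip}
\numberwithin{equation}{section}

\title{Spectral Gaps for Sets: an Elementary Proof of the Gap Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poltoratski's formula $G_X=2\pi C_X$ gives the supremum of the lengths of spectral gaps of measures on a closed set $X\subset\R$ in terms of density and energy. We prove it, for all closed sets, using Jensen's formula, Lagrange interpolation, the maximum principle and duality. Toeplitz kernels, de Branges' theory and the Beurling--Malliavin theorems are not needed.
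\end{abstract}

\maketitle

\section{Introduction}

Consider a finite complex measure $\mu\not\equiv0$ on $\R$ and its Fourier transform
$$\hat\mu(\xi)=\int e^{-i\xi t}\,d\mu(t).$$
An interval on which $\hat\mu$ vanishes is called a spectral gap of $\mu$. One form of the Uncertainty Principle \cite{HJ} says that a measure with a spectral gap cannot live on a very thin set. The Gap Problem asks for the exact version of this statement, that is, for the value of
$$G_X=\sup\{a\ |\ \exists\,\mu\not\equiv0,\ \supp\mu\subset X,\ \hat\mu=0\text{ on }[0,a]\}$$
for a closed set $X\subset\R$. The supremum of the empty set is understood as $0$.

The classical gap theorems of Levinson \cite{Lev} and Beurling \cite{Beu} give conditions under which no gap is possible, and de Branges \cite{dB} restated the problem in terms of entire functions. For separated sequences $G_X$ was found by Mitkovski and Poltoratski \cite{MiP}. Baranov, Belov and Ulanovskii \cite{BBU} then derived that case directly from the Beurling--Malliavin completeness theorem \cite{BM2}, leaving open whether general sets can be treated in a similar way.

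The general case was settled by Poltoratski \cite{P1}; see also \cite{P2,P4}. He introduced a metric characteristic $C_X$ and proved that $G_X=2\pi C_X$. His proof, the only one known to us for general sets, is based on the Toeplitz approach of \cite{MaP}. It uses Clark measures, a version of de Branges' Theorem 66, atomic decompositions, long estimates in the Dirichlet space and the Beurling--Malliavin multiplier theorem \cite{BM1}.

The purpose of this note is to prove the same formula without any of these tools. To get $G_X\ge2\pi C_X$, we show that a function $f$ of suitable exponential type satisfies $|f|\le e^w\sup_\Gamma|f|$ on $\R$, for a discrete set $\Gamma\subset X$ and a fixed weight $w$. This takes one application of Jensen's formula, at the point where $|f|e^{-w}$ is largest. The measure then comes from duality. To get $G_X\le2\pi C_X$, we pick points of $X$ in an interval one at a time, keeping each away from its predecessors. If the process stops too early, the Cauchy integral of any measure on $X$ with a large gap is very small near that interval. This cannot happen often, because the logarithmic integral converges.

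Several of the ideas are borrowed. Applying Jensen's formula near a point of maximum goes back to Beurling's work on sampling, and playing a small Cauchy integral against the logarithmic integral is the classical route to his gap theorem \cite{Beu,Koo}. Our weight is made of bumps with power tails. This is a variant of Nazarov's regularization of a system of intervals from \cite{MNH}. Majorants and duality were used in Beurling--Malliavin theory by Koosis \cite{Koo} and Khabibullin \cite{Kha}. The successive choice of points is modeled on Leja sequences \cite{Leja}. Partitions defined by a stopping rule are standard in this area and appear in \cite{P1}.

\medskip
Here is the plan.
\begin{itemize}
\item Section \ref{def} recalls the definition of $C_X$ and puts it in a dilation invariant form.
\item Section \ref{proof} states and proves the formula.
\item Section \ref{tech} proves two lemmas on Poisson-summable functions that are used in section \ref{proof}. They do not depend on the rest of the paper.
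\end{itemize}

\section{The main definition}\label{def}

Let $\dots<a_{-1}<a_0=0<a_1<\dots$ and $I_n=(a_n,a_{n+1}]$. The intervals $I_n$ form a \emph{short partition} of $\R$ if $|I_n|\to\infty$ as $n\to\pm\infty$ and
$$\sum_n\frac{|I_n|^2}{1+\dist^2(0,I_n)}<\infty .$$
For a discrete sequence $\Lambda$ of distinct real points put
$$\Delta_n=\#(\Lambda\cap I_n),\qquad E_n=\sum_{\lambda,\lambda'\in\Lambda\cap I_n,\ \lambda\ne\lambda'}\log|\lambda-\lambda'| .$$
Sums over pairs are always taken over ordered pairs.

\medskip\noindent\textbf{Main definition} (\cite{P1})\textbf{.} $C_X$ is the supremum of all $a$ for which one can find $\Lambda\subset X$ and a short partition $\{I_n\}$ with
\begin{gather}
\Delta_n\ge a|I_n|\quad\text{for all }n\qquad\text{(density condition)},\label{density}\\
\sum_n\frac{\Delta_n^2\log|I_n|-E_n}{1+\dist^2(0,I_n)}<\infty\qquad\text{(energy condition)}.\label{energy}
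\end{gather}

\medskip
For a finite subset $A$ of an interval $I$ denote
$$D(A,I)=\sum_{\lambda,\lambda'\in A,\ \lambda\neq\lambda'}\log\frac{|I|}{|\lambda-\lambda'|}.$$
All terms are non-negative, so deleting points can only decrease $D$. For $a>0$ we call $X$ \emph{$a$-rich} if there are a short partition $\{I_n\}$ and sets $\Lambda_n\subset X\cap I_n$ such that
\begin{equation}\label{rich}
\#\Lambda_n=\lceil a|I_n|\rceil,\qquad\sum_n\frac{D(\Lambda_n,I_n)}{1+\dist^2(0,I_n)}<\infty .
\end{equation}

\begin{rem}\label{r1}
We have $C_X=\sup\{a\ |\ X\text{ is $a$-rich}\}$. Indeed, the numerator in \eqref{energy} equals $D(\Lambda\cap I_n,I_n)+\Delta_n\log|I_n|$. The last term is non-negative for large $|n|$, so \eqref{density} and \eqref{energy} give \eqref{rich} once the surplus points are deleted. Conversely, if $\Delta_n=\lceil a|I_n|\rceil$, that term is $O(|I_n|^2)$, so \eqref{rich} and shortness give \eqref{energy}. Since $D$ and shortness are invariant under dilations, $X$ is $a$-rich if and only if $aX$ is $1$-rich.
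\end{rem}

\begin{rem}
In later papers, such as \cite{P3}, condition \eqref{density} is replaced with $\Delta_n=a|I_n|+o(|I_n|)$. The supremum is the same. The sets in \eqref{rich} satisfy this condition. In the other direction, it implies \eqref{density} with any smaller constant after finitely many intervals are merged on each side of $0$.
\end{rem}

\section{The main theorem}\label{proof}

\begin{thm}[Poltoratski]\label{main}
For every closed set $X\subset\R$,
$$G_X=2\pi C_X .$$
\end{thm}

Both sides are allowed to be $0$ or $\infty$. We write $d\Pi=dt/(1+t^2)$ and $L^1_\Pi=L^1(\R,\Pi)$. The Poisson extension of $w\in L^1_\Pi$ to both half-planes is
$$Pw(z)=\frac1\pi\int\frac{|\im z|}{|t-z|^2}\,w(t)\,dt,$$
with $Pw=w$ on $\R$. We will use the following textbook fact \cite[Chapter II]{Gar}. If $g\not\equiv0$ is bounded and analytic in the upper or the lower half-plane and continuous up to $\R$, then
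\begin{equation}\label{log}
\log|g|\in L^1_\Pi\quad\text{and}\quad\log|g|\le P[\log|g|]\ \text{ in that half-plane.}
\end{equation}

\medskip\noindent\textbf{Proof.} Multiplying a measure by an exponential shifts its spectrum, and $G_{aX}=G_X/a$. By remark \ref{r1}, it is therefore enough to prove two statements for every $0<b<1$.
\begin{itemize}
\item[I)] If $X$ is $1$-rich, then $X$ supports a non-zero finite measure with the spectral gap $[-\pi b,\pi b]$.
\item[II)] If $X$ supports a non-zero finite measure with the spectral gap $[-\pi,\pi]$, then $X$ is $b$-rich.
\end{itemize}

\bigskip\noindent I) Let $X$ be $1$-rich. Fix $0<\e<1/4$ so small that
\begin{equation}\label{eps}
4\e+13\e\log(1/\e)<2(1-b),
\end{equation}
and put $K=50/\e$. Our first step is to encode \eqref{rich} in a single function $h$.

\begin{claim}\label{c1}
There are a discrete set $\Gamma\subset X$, a point $x_*\in X\setminus\Gamma$ and a function $h\in L^1_\Pi$, $h\ge1/\e$, with the following property. If an interval $J=[x-r,x+r]$ satisfies
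\begin{equation}\label{good}
\int_Jh\le\e^2|J|^2,
\end{equation}
then $\Gamma\cap J$ contains a set $A$ such that $\#A\le2r$, $D(A,J)\le48r^2$ and
\begin{equation}\label{count}
\#(A\cap[x-t,x+t])\ge2t-12\e r\qquad(0<t\le r).
\end{equation}
\end{claim}

\begin{proofclaim}
Take $I_n$ and $\Lambda_n$ from \eqref{rich} with $a=1$. After merging finitely many intervals and deleting surplus points, we may assume that $|I_n|\ge1/\e$ for all $n$. Put $D_n=D(\Lambda_n,I_n)$ and
$$h=|I_n|+D_n/|I_n|\quad\text{on }I_n .$$
Then $h\in L^1_\Pi$, by shortness and \eqref{rich}.

Let $\Gamma_n$ be what remains of $\Lambda_n$ when its first $m_n$ and last $m_n$ points are removed, where $m_n=\lceil\e|I_n|\rceil\le2\e|I_n|$. Then
$$(1-4\e)|I_n|\le\#\Gamma_n\le|I_n| .$$
Put $\Gamma=\bigcup\Gamma_n$ and let $x_*$ be any of the removed points. If a point of $\Gamma_n$ is at distance $s|I_n|$ from an endpoint of $I_n$, then $m_n+1$ points of $\Lambda_n$ lie in an interval of length $s|I_n|$. Hence $D_n\ge\e^2|I_n|^2\log(1/s)$. In other words,
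\begin{equation}\label{buffer}
\dist(\Gamma_n,\R\setminus I_n)\ge\delta_n|I_n|,\qquad\text{where}\quad\log\frac1{\delta_n}=\frac{D_n}{\e^2|I_n|^2}.
\end{equation}

Now let $J$ satisfy \eqref{good} and let $A$ be the union of those $\Gamma_n$ for which $I_n\subset J$. Clearly $\#A\le2r$. For every $n$ we have $|I_n\cap J|^2\le\int_{I_n\cap J}h$, and so $|I_n\cap J|\le2\e r$. Thus the intervals $I_n$ contained in $[x-t,x+t]$ have total length at least $2t-4\e r$. This gives \eqref{count}.

To estimate $D(A,J)$, take distinct points $\lambda\in\Gamma_n$ and $\lambda'\in\Gamma_k$ of $A$, labeled so that $|I_k|\le|I_n|$. For all $s\in I_n$ and $t\in I_k$,
\begin{equation}\label{pair}
\log\frac{|J|}{|\lambda-\lambda'|}\le\log\frac{3|J|}{|s-t|}+\beta(\lambda,\lambda'),
\end{equation}
where $\beta$ is given by one of three cases.
\begin{itemize}
\item If $k=n$, then $\beta=\log(|I_n|/|\lambda-\lambda'|)$, because $|s-t|\le|I_n|$.
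\item If $\dist(I_n,I_k)\ge|I_n|$, then $\beta=0$, because $|s-t|\le3\dist(I_n,I_k)\le3|\lambda-\lambda'|$.
\item Otherwise $\beta=\log(1/\delta_n)$, because $|s-t|\le3|I_n|\le3|\lambda-\lambda'|/\delta_n$ by \eqref{buffer}.
\end{itemize}
For a given $n$, the intervals $I_k$ of the third kind have total length at most $4|I_n|$, so they account for at most $8|I_n|^2$ ordered pairs. Average \eqref{pair} over $s$ and $t$ and sum over all pairs. Since $\#\Gamma_n\le|I_n|$, we get
$$D(A,J)\le\iint_{J\times J}\log\frac{3|J|}{|s-t|}\,ds\,dt+\Bigl(1+\frac8{\e^2}\Bigr)\sum_{I_n\subset J}D_n .$$
The integral equals $(\log3+\frac32)|J|^2$, and the last sum is at most $\e^2|J|^2$ by \eqref{good}. Hence $D(A,J)\le12|J|^2=48r^2$.
\end{proofclaim}

On such an interval, $\Gamma$ has more points than a function of type $\pi b$ can have zeros. The bound on $D$ lets us treat very small values as zeros.

\begin{claim}\label{c2}
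Let $J=[x-r,x+r]$ satisfy \eqref{good}. Let $g$ be an entire function such that $g(x)=1$ and
$$\log|g(z)|\le\pi b|\im z|+\e r\quad\text{for }|z-x|\le r .$$
Then $\sup_\Gamma|g|\ge e^{-Kr}$.
\end{claim}

\begin{proofclaim}
Suppose that $|g|<e^{-Kr}$ on $\Gamma$, and let $A$ be the set from claim \ref{c1}. The non-negative numbers
$$p(\lambda)=\sum_{\lambda'\in A\setminus\{\lambda\}}\log\frac{2r}{|\lambda-\lambda'|},\qquad\lambda\in A,$$
add up to at most $48r^2$. So the set $B=\{\lambda\in A\ |\ p(\lambda)\le48r/\e\}$ misses at most $\e r$ points of $A$. Let $q$ be the Lagrange polynomial that agrees with $g$ on $B$. In the disk $|z-x|\le r$,
$$|q(z)|\le\sum_{\lambda\in B}|g(\lambda)|\prod_{\lambda'\in B\setminus\{\lambda\}}\frac{2r}{|\lambda-\lambda'|}\le2re^{-Kr+48r/\e}=2re^{-2r/\e}<\frac12 .$$

The function $g-q$ vanishes on $B$. By \eqref{count}, the number $n(t)$ of its zeros in $|z-x|\le t$ is at least $2t-13\e r$ for $t\le r$. Also $|(g-q)(x)|\ge1/2$, and $|g-q|\le\frac32e^{\pi b|\im z|+\e r}$ in the disk. The mean of $\pi b|\im z|$ over the circle $|z-x|=r$ is $2br$. Jensen's formula now gives
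$$2r-2\e r-13\e r\log\frac1\e\le\int_{\e r}^r\frac{n(t)}t\,dt\le2br+\e r+\log3 .$$
Since $h\ge1/\e$, \eqref{good} forces $2r\ge\e^{-3}$, and so $\log3\le\e r$. This contradicts \eqref{eps}.
\end{proofclaim}

Denote by $\mathcal B$ the space of functions
$$f(z)=\int_{-\pi b}^{\pi b}\varphi(\xi)e^{-i\xi z}\,d\xi,\qquad\varphi\in L^1(-\pi b,\pi b).$$
They are entire, tend to $0$ along $\R$ and satisfy $|f(z)|\le\|\varphi\|_1e^{\pi b|\im z|}$.

\begin{claim}\label{c3}
There is a positive continuous function $w\in L^1_\Pi$ such that
$$|f(t)|\le e^{w(t)}\sup_\Gamma|f|\qquad\text{for all }f\in\mathcal B,\ t\in\R .$$
\end{claim}

\begin{proofclaim}
Let $C_0$ be the absolute constant from lemma \ref{weight} below. Choose $0<\rho<1/2$ with $C_0K\rho^{2/3}\le\e$. Apply the lemma to $C_0(\e\rho)^{-2}h$ to obtain a function $Y$, and put $w=K\rho Y$.

For any $x\in\R$ let $r=\rho Y(x)$, so that $w(x)=Kr$. By part 1) of the lemma, the integral of $h$ over $[x-r,x+r]$ is at most $\e^2r^2$, so this interval satisfies \eqref{good}. By part 2),
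\begin{equation}\label{flat}
Pw(z)\le w(x)+C_0K\rho^{2/3}r\le w(x)+\e r\quad\text{for }|z-x|\le r .
\end{equation}

Now let $f\in\mathcal B$, $f\not\equiv0$. The function $|f|e^{-w}$ attains its maximum on $\R$ at some point $x$. Normalize $f$ so that this maximum is $1$. We have to show that $\sup_\Gamma|f|\ge1$. By \eqref{log}, applied to $e^{\pm i\pi bz}f(z)$ in the two half-planes,
$$\log|f(z)|\le\pi b|\im z|+Pw(z).$$
Since $|f(x)|=e^{w(x)}$, \eqref{flat} shows that $g=f/f(x)$ satisfies the conditions of claim \ref{c2}. Hence $\sup_\Gamma|f|\ge e^{w(x)}e^{-Kr}=1$.
\end{proofclaim}

By claim \ref{c3}, the map $f|_\Gamma\mapsto f(x_*)$, $f\in\mathcal B$, is a well defined bounded functional on a subspace of $c_0(\Gamma)$. The Hahn--Banach theorem provides a finite measure $\nu$ on $\Gamma$ with $f(x_*)=\int f\,d\nu$ for all $f\in\mathcal B$. The measure $\mu=\delta_{x_*}-\nu$ is supported on $X$, and it is non-zero because $x_*\notin\Gamma$. Finally,
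$$\int_{-\pi b}^{\pi b}\varphi(\xi)\hat\mu(\xi)\,d\xi=\int f\,d\mu=0$$
for every $\varphi$. Thus $\hat\mu=0$ on $[-\pi b,\pi b]$, which proves I.

\bigskip\noindent II) Let $\supp\mu\subset X$, $\|\mu\|=1$ and $\hat\mu=0$ on $[-\pi,\pi]$. Passing to $\bar\mu$ if necessary, we may assume that $\hat\mu\not\equiv0$ on $(\pi,\infty)$. Put
$$F(z)=\int\frac{d\mu(t)}{t-z}.$$
Then $F(z)=i\int_\pi^\infty e^{i\xi z}\hat\mu(\xi)\,d\xi$ for $\im z>0$, and $F(z)=-i\int_{-\infty}^{-\pi}e^{i\xi z}\hat\mu(\xi)\,d\xi$ for $\im z<0$. Hence $F\not\equiv0$ in the upper half-plane and
\begin{equation}\label{decay}
|F(z)|\le e^{-\pi|\im z|}/|\im z| .
\end{equation}
By \eqref{log}, applied to $F(z+i)$, the function
$$h(x)=-\log|F(x+i)|\ge0$$
belongs to $L^1_\Pi$. Put $\eta=(1-b)^2/4$ and $R=10/(1-b)^2$.

\begin{claim}\label{c4}
Let $I$ be an interval with $|I|\ge R$ and $\int_Ih\le\eta|I|^2$. Then $X\cap I$ contains a set $A$ of $N=\lceil b|I|\rceil$ points with $D(A,I)\le C|I|^2$, where $C$ depends only on $b$.
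\end{claim}

\begin{proofclaim}
Put $r=(1-b)|I|/4$. Then $r>1$, $|I|\log3<2r^2$ and $\int_Ih\le4r^2$. Let $S$ be the strip $|\im z|\le r$ and let
$$\tau(z)=\tanh\frac{\pi z}{4r}.$$
The identity
$$|\tanh(u+iv)|^2=\frac{\cosh2u-\cos2v}{\cosh2u+\cos2v}$$
shows that $|\tau|\le1$ in $S$ and that $|\tau(x+i)|\ge|\tau(x)|$ for real $x$. Since $\int_0^\infty\log\coth u\,du=\pi^2/8$, it follows that
\begin{equation}\label{tau}
\int_\R\log\frac1{|\tau(x+i)|}\,dx\le\pi r .
\end{equation}

Choose points $\lambda_1,\lambda_2,\dots$ in $X\cap I$ one after another, for as long as possible, subject to the condition
$$\prod_{j<k}|\tau(\lambda_k-\lambda_j)|>e^{-\pi r}.$$
These points are distinct. Suppose that we obtain $N$ of them, and call this set $A$. For real $x$ we have $|\tau(x)|\le\pi|x|/(4r)=\frac\pi{1-b}\,|x|/|I|$. Therefore
$$D(A,I)\le N^2\log\frac\pi{1-b}+2\pi rN\le C|I|^2,$$
as required.

It remains to show that the process cannot stop after $m<b|I|$ points, where $m\ge0$. If it does, the product $B(z)=\prod_{j\le m}\tau(z-\lambda_j)$ satisfies $|B|\le e^{-\pi r}$ on $X\cap I$. To handle the rest of $X$, let $c$ be the center of $I$ and put
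$$\psi(z)=\exp\Bigl(-2\pi r\,e^{-|I|/(2r)}\cosh\frac{z-c}r\Bigr).$$
Since $\re\cosh(u+iv)=\cosh u\cos v$, we have $|\psi|\le1$ for $|\im z|\le3r/2$, $|\psi|\le e^{-\pi r}$ on $\R\setminus I$, and
\begin{equation}\label{psi}
\int_I\log\frac1{|\psi(x+i)|}\,dx\le2\pi r^2 .
\end{equation}
Thus $\Phi=B\psi$ satisfies $|\Phi|\le1$ in $S$ and $|\Phi|\le e^{-\pi r}$ on all of $X$.

The function $\Phi$ is analytic and bounded for $|\im z|<3r/2$, so $\Phi'$ is bounded in $S$. Hence
$$H(z)=\int\frac{\Phi(z)-\Phi(t)}{t-z}\,d\mu(t)$$
is analytic and bounded in $S$. Off the real line,
$$|H(z)-\Phi(z)F(z)|=\Bigl|\int\frac{\Phi(t)\,d\mu(t)}{t-z}\Bigr|\le\frac{e^{-\pi r}}{|\im z|}.$$
Together with \eqref{decay} this gives $|H|\le2e^{-\pi r}$ on $\partial S$. By the maximum principle for bounded functions in a strip, the same bound holds throughout $S$. Therefore $|\Phi F|\le3e^{-\pi r}$ on the line $\im z=1$, that is,
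$$h(x)\ge\pi r-\log3+\log|\Phi(x+i)| .$$
Integrating over $I$ and using \eqref{tau} and \eqref{psi}, we obtain
$$\int_Ih\ge\pi r|I|-|I|\log3-\pi rb|I|-2\pi r^2=2\pi r^2-|I|\log3>4r^2,$$
a contradiction.
\end{proofclaim}

By lemma \ref{part} below, applied to $h/\eta$, there is a short partition $\{I_n\}$ all of whose intervals satisfy the conditions of claim \ref{c4}. The claim gives sets $\Lambda_n\subset X\cap I_n$ with $\#\Lambda_n=\lceil b|I_n|\rceil$ and $D(\Lambda_n,I_n)\le C|I_n|^2$. The series in \eqref{rich} converges by shortness, so $X$ is $b$-rich. This proves II and the theorem. \hfill$\Box$

\begin{rem}
The proof also shows that $C_X$ does not change if the energy condition is replaced with the stronger requirement $D(\Lambda\cap I_n,I_n)=O(|I_n|^2)$.
\end{rem}

\section{Two technical lemmas}\label{tech}

The first lemma is used in both halves of the proof: directly in part II, and through lemma \ref{weight} in part I.

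\begin{lem}\label{part}
Let $h\in L^1_\Pi$ be non-negative and let $R>0$. Then there is a short partition $\{I_n\}$ such that $|I_n|\ge R$ and $\int_{I_n}h\le|I_n|^2$ for all $n$.
\end{lem}

\begin{proof}
The function $h_1(t)=h(t)+R+\sqrt{|t|}$ belongs to $L^1_\Pi$. By dominated convergence, $\int_0^Th_1=o(T^2)$ as $T\to\infty$. Put $a_0=0$. Once $a_n$ is chosen, the continuous function $s\mapsto\int_{a_n}^{a_n+s}h_1-s^2$ is non-negative at $s=R$ and negative for large $s$. So we can choose $a_{n+1}\ge a_n+R$ with
$$\int_{I_n}h_1=|I_n|^2 .$$
Then $a_n\to\infty$ and $|I_n|\ge\sqrt{a_n}\to\infty$. Also $|I_n|^2=o(a_{n+1}^2)$, so $a_{n+1}\le2a_n$ for large $n$. For such $n$,
$$\frac{|I_n|^2}{1+a_n^2}\le4\int_{I_n}h_1\,d\Pi,$$
and the right-hand sides have a finite sum. The negative half-line is treated in the same way.
\end{proof}

The second lemma supplies the weight. It plays the role that Nazarov's lemma plays in \cite{MNH}, but we need only an upper bound for a Poisson integral. It is essential for claim \ref{c3} that the constant does not depend on $h$.

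\begin{lem}\label{weight}
There is an absolute constant $C_0$ with the following property. For every non-negative $h\in L^1_\Pi$ there is a positive continuous function $Y\in L^1_\Pi$ such that, for all $x\in\R$ and with $L=Y(x)$,

\smallskip
\textup{1)} $\int_{x-L}^{x+L}h\le C_0L^2$;

\smallskip
\textup{2)} $PY(z)\le L+C_0L^{1/3}|z-x|^{2/3}$ whenever $|z-x|\le L/2$.
\end{lem}

\begin{proof}
Let $\{I_n\}$ be a partition given by lemma \ref{part}. Denote by $c_n$ the center of $I_n$ and by $\ell_n$ its length. By shortness there is $n_0$ such that $\sum_{|n|>n_0}\ell_n^2/c_n^2\le1$. For $|n|>n_0$ put
$$\phi_n(t)=\frac{\ell_n^3}{(\ell_n+|t-c_n|)^2},\qquad\theta_n(t)=\min\Bigl(1,\frac{t^2}{c_n^2}\Bigr),\qquad\psi_n=\theta_n\phi_n .$$
We have $\phi_n\le\ell_n\le|c_n|$, $|\phi_n'|\le2$ and $|\theta_n'|\le2/|c_n|$. So $\psi_n$ has Lipschitz constant at most $4$. Also $\psi_n(0)=0$, $\psi_n\ge\ell_n/9$ on $I_n$, and
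$$\int\frac{\psi_n(t)}{t^2}\,dt\le\frac1{c_n^2}\int\phi_n=\frac{2\ell_n^2}{c_n^2}.$$
Put $M=\max_{|n|\le n_0}\ell_n$ and
$$Y=\max\Bigl(M,\ \sup_{|n|>n_0}\psi_n\Bigr).$$
Then $Y$ is finite, its Lipschitz constant is at most $4$, and $Y\ge\ell_n/9$ on $I_n$ for every $n$. Moreover,
\begin{equation}\label{tail}
\int_{|t|>M/2}\frac{Y(t)}{t^2}\,dt\le4+2=6,
\end{equation}
so $Y\in L^1_\Pi$.

1) On $[x-L,x+L]$ we have $Y\le5L$. Hence every $I_n$ that meets this interval has $\ell_n\le45L$, and the total length of such $I_n$ is at most $92L$. The integral of $h$ over their union is at most $\sum\ell_n^2\le45\cdot92\,L^2$.

2) Write $d=|t-x|$ and let $E=\{t\ |\ d>L,\ |t|>2|x|\}$. We first check that
\begin{equation}\label{holder}
Y(t)\le L+16L^{1/3}d^{2/3}\qquad\text{for }t\notin E .
\end{equation}
For $d\le L$ this follows from the Lipschitz bound. Let $d>L$ and $|t|\le2|x|$, so that $\theta_n(t)\le4\theta_n(x)$. Put $s=\ell_n+|x-c_n|$. If $d\le s/2$, then $\phi_n(t)\le4\phi_n(x)$, and therefore
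$$\psi_n(t)\le16\psi_n(x)\le16L\le16L^{1/3}d^{2/3}.$$
If $d>s/2$, then $\phi_n(t)\le\ell_n=\phi_n(x)^{1/3}s^{2/3}\le2\phi_n(x)^{1/3}d^{2/3}$. Since $\theta_n\le\theta_n^{1/3}$, we get
$$\psi_n(t)\le8\psi_n(x)^{1/3}d^{2/3}\le8L^{1/3}d^{2/3}.$$
As $M\le L$, this proves \eqref{holder}.

Now let $|z-x|\le L/2$. For real $z$, 2) is contained in \eqref{holder}, so let $\im z\neq0$. We have $d^{2/3}\le|t-\re z|^{2/3}+|z-x|^{2/3}$, and the Poisson integral of $|t-\re z|^{2/3}$ at $z$ equals $2|\im z|^{2/3}$. By \eqref{holder}, the contribution of $\R\setminus E$ to $PY(z)$ is therefore at most $L+48L^{1/3}|z-x|^{2/3}$.

For $t\in E$ we have $|t|/2<d<3|t|/2$. Hence $|t|>M/2$ and $|t-z|\ge d/2\ge|t|/4$. By \eqref{tail}, the contribution of $E$ is at most
$$\frac{96}\pi|\im z|\le31L^{1/3}|z-x|^{2/3}.$$
Adding the two contributions gives 2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBU} A. Baranov, Yu. Belov, A. Ulanovskii, \emph{Gap theorem for separated sequences without pain}, arXiv:1509.01030.

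\bibitem{Beu} A. Beurling, \emph{The Collected Works of Arne Beurling}, vols. 1 and 2, Birkh\"auser, Boston, 1989.

\bibitem{BM1} A. Beurling, P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. 107 (1962), 291--309.

\bibitem{BM2} A. Beurling, P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. 118 (1967), 79--93.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{Gar} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{HJ} V. Havin, B. J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.

\bibitem{Kha} B. N. Khabibullin, \emph{Nonconstructive proofs of the Beurling--Malliavin theorem on the radius of completeness, and nonuniqueness theorems for entire functions}, Russian Acad. Sci. Izv. Math. 45 (1995), 125--149.

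\bibitem{Koo} P. Koosis, \emph{The Logarithmic Integral}, vols. I and II, Cambridge University Press, 1988 and 1992.

\bibitem{Leja} F. Leja, \emph{Sur certaines suites li\'ees aux ensembles plans et leur application \`a la repr\'esentation conforme}, Ann. Polon. Math. 4 (1957), 8--13.

\bibitem{Lev} N. Levinson, \emph{Gap and Density Theorems}, AMS Colloquium Publications 26, 1940.

\bibitem{MaP} N. Makarov, A. Poltoratski, \emph{Beurling--Malliavin theory for Toeplitz kernels}, Invent. Math. 180 (2010), 443--480.

\bibitem{MNH} J. Mashreghi, F. L. Nazarov, V. P. Havin, \emph{Beurling--Malliavin multiplier theorem: the seventh proof}, St. Petersburg Math. J. 17 (2006), 699--744.

\bibitem{MiP} M. Mitkovski, A. Poltoratski, \emph{P\'olya sequences, Toeplitz kernels and gap theorems}, Adv. Math. 224 (2010), 1057--1070.

\bibitem{P1} A. Poltoratski, \emph{Spectral gaps for sets and measures}, Acta Math. 208 (2012), 151--209; arXiv:0908.2079.

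\bibitem{P2} A. Poltoratski, \emph{Toeplitz Approach to Problems of the Uncertainty Principle}, CBMS Regional Conference Series in Mathematics 121, AMS, 2015.

\bibitem{P3} A. Poltoratski, \emph{Type alternative for Frostman measures}, arXiv:1803.00520.

\bibitem{P4} A. Poltoratski, \emph{Complex analysis in completeness, spectral and scattering problems}, arXiv:2608.28801.

\end{thebibliography}

\end{document}
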